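\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\paren}[1]{\left( #1 \right)}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hasse}{\mathsf H}

\title{Joints of varieties via initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

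\begin{document}

\begin{abstract}
We give a short proof of the Tidor--Yu--Zhao theorem on joints of varieties. It covers all fields, dimensions and degrees, with or without multiplicities, and yields the same constants. To each joint we attach a single space of initial forms, constructed without reference to the varieties. Minimizing one integer-valued function makes all of these spaces large at once, and restricting them to tangent spaces gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The joints theorem of Guth and Katz~\cite{GK10} says that among $N$ lines in $\RR^3$ there are only $O(N^{3/2})$ points where three non-coplanar lines meet. It answered a question of Chazelle et al.~\cite{CEGPSSS92} using Dvir's polynomial method~\cite{Dvir09}. Soon afterwards, Kaplan, Sharir, and Shustin~\cite{KSS10} and Quilodr\'an~\cite{Qui09} found proofs of about a page that work in every dimension. Zhang~\cite{Zha20} later proved Carbery's conjecture, which allows several families of lines and counts joints with multiplicity.

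Objects of higher dimension proved harder. For these, Yang~\cite{Yang} obtained bounds over $\RR$ with an $o(1)$ loss in the exponent. Tidor, Yu, and Zhao~\cite{TYZ22} then found the correct order of magnitude over every field $\FF$. The model case of their theorem is the following, where a joint is a common point of three planes whose directions span the whole space.

\begin{theorem}[\cite{TYZ22}]\label{thm:planes}
Any $N$ planes in $\FF^6$ form at most $\sqrt{10/3}\,N^{3/2}$ joints.
\end{theorem}

The purpose of this paper is to prove their most general result by an argument not much longer than the one for lines.

\subsection{Varieties and multiplicities}

Varieties are irreducible throughout. We say that varieties $V_1,\dots,V_s$ in $\FF^d$ \emph{form a joint} at $p\in\FF^d$ if $p$ is a regular point of each of them and
\[
T_pV_1\oplus\cdots\oplus T_pV_s=\FF^d.
\]
For a multiset $\cV$ of varieties, put $\deg\cV=\sum_{V\in\cV}\deg V$. Repeated copies of a variety count as different members of $\cV$.

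\begin{theorem}[Main theorem, {\cite[Theorem 1.10]{TYZ22}}]\label{thm:main}
Fix positive integers $k_1,\dots,k_r$ and $m_1,\dots,m_r$. Put $d=\sum_i m_ik_i$ and $s=\sum_i m_i$, and assume $s\ge2$. For each $i$, let $\cV_i$ be a finite multiset of varieties of dimension $k_i$ in $\FF^d$. For $p\in\FF^d$, let $M(p)$ count the tuples $(\cS_1,\dots,\cS_r)$, with $\cS_i$ an unordered selection of $m_i$ members of $\cV_i$, whose $s$ varieties form a joint at $p$. Then
\begin{enumerate}[(a)]
\item (without multiplicities)
\[
\abs{\{p:M(p)>0\}}\le\paren{d!\prod_{i=1}^r\frac{(\deg\cV_i)^{m_i}}{k_i!^{m_i}\,m_i^{m_i}}}^{1/(s-1)};
\]
\item (with multiplicities)
\[
\sum_p M(p)^{1/(s-1)}\le\paren{d!\prod_{i=1}^r\frac{(\deg\cV_i)^{m_i}}{k_i!^{m_i}\,m_i!}}^{1/(s-1)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}

The proof in~\cite{TYZ22} develops an idea of Yu and Zhao~\cite{YZ23}. It assigns to each joint an integer, called a \emph{handicap}, which determines a priority order on vanishing conditions. Following this order, it selects a basis of conditions on each variety, using differential operators built from power series parametrizations. A vanishing lemma links these bases by one inequality summed over all joints. The terms of that sum are then equalized by a perturbation argument on each connected component of the configuration, which needs boundedness, monotonicity and Lipschitz estimates for the bases. The later work on higher dimensional joints by Tang~\cite{Tang} and by Chao and Yu~\cite{CY23,CY24} strengthens the conclusion and streamlines the final deduction, but relies on the same machinery.

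The proof below keeps the handicaps but works in the ambient space. It has two new steps: an inequality that holds at each joint separately (Lemma~\ref{lem:product}), and a potential function whose minimizer is the required handicap (Lemma~\ref{lem:handicap}). With these, we need no priority order, no differential operators along varieties, no monotonicity or Lipschitz estimates, and no equalization or connectedness argument. From algebraic geometry we use two textbook facts, which~\cite{TYZ22} also uses in equivalent forms.

Several ingredients are borrowed. From~\cite{TYZ22} come the handicaps, the spaces of polynomials with prescribed vanishing orders, the observation that differentiation shifts all prescribed orders equally, and the use of linear factors to separate points. Hasse derivatives are used as in~\cite{DKSS13}. Passing from weights on point--variety pairs to the theorem by H\"older's inequality follows Tang's treatment of flats~\cite{Tang}, which is modeled on work on the multilinear Kakeya problem~\cite{Guth10,CV13}. Chao and Yu were the first to derive (a) and (b) from a single inequality~\cite{CY23}, and our monomial count in Lemma~\ref{lem:product} is akin to their use of the Loomis--Whitney inequality in~\cite{CY24}. Sharing out initial terms among several points also underlies multipoint Okounkov bodies~\cite{Tru}. Finally, our potential is a discrete analogue of the variational method for Minkowski and Monge--Amp\`ere problems (see, e.g.,~\cite{BFJ15}). We assume no result from any of these papers.

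\subsection{Outline}

\cref{sec:ideas} explains the argument for planes in $\FF^6$. \cref{sec:forms} fixes notation and states the standard facts that we use. \cref{sec:proof} proves \cref{thm:main}, and does not depend on \cref{sec:ideas}.

\section{Key ideas}\label{sec:ideas}

Let $\cJ$ be the set of joints of $N$ planes in $\FF^6$, and let $n$ be large.

\subsection{Key idea I: one space at each joint}

Give each joint $p$ a handicap $\alpha_p\ge0$. For $t\ge0$, consider the polynomials of degree at most $n$ that vanish to order at least $\alpha_q-t$ at every joint $q$. Record their Taylor components of degree $\alpha_p-t$ at $p$, and let $G_p$ be the span of the forms recorded over all $t$.

Forms recorded at different joints, or for different $t$, come from essentially independent polynomials. This remains true on a plane $F$, and gives (Lemma~\ref{lem:sum})
\begin{equation}\label{eq:idea-sum}
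\sum_{p\in\cJ\cap F}\dim G_p|_{T_pF}\le(1+o(1))\frac{n^2}{2}.
\end{equation}
Differentiation merely increases $t$, so $G_p$ is closed under derivatives. Such a space is controlled by its restrictions to complementary subspaces. Thus, if $F_1,F_2,F_3$ form a joint at $p$, then (Lemma~\ref{lem:product})
\begin{equation}\label{eq:idea-product}
\dim G_p\le\prod_{i=1}^3\dim G_p|_{T_pF_i}.
\end{equation}

\subsection{Key idea II: the dimensions form a gradient}

We want every $G_p$ to be large, and this is a question about the point set $\cJ$ alone. It turns out that the numbers $\dim G_p$ are the discrete partial derivatives of a single function of $(\alpha_p)_{p\in\cJ}$. If we subtract $\sum_pc_p\alpha_p$ from that function and pass to a minimum, we get $\dim G_p\ge c_p$ for all $p$ simultaneously. A minimum exists whenever the $c_p$ are nonnegative integers with sum at most $\binom{n+6}{6}$ (Lemma~\ref{lem:handicap}).

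\subsection{Joints of planes in $\FF^6$}

Take $c_p=\lfloor\binom{n+6}{6}/\abs{\cJ}\rfloor$. By \eqref{eq:idea-product}, the AM--GM inequality and \eqref{eq:idea-sum},
\[
(1-o(1))\abs{\cJ}\paren{\frac{n^6}{6!\abs{\cJ}}}^{1/3}
\le\sum_{p\in\cJ}(\dim G_p)^{1/3}
\le\frac13\sum_F\sum_{p\in\cJ\cap F}\dim G_p|_{T_pF}
\le(1+o(1))\frac{Nn^2}{6}.
\]
Letting $n\to\infty$ gives $\abs{\cJ}^2\le\frac{10}{3}N^3$, which is \cref{thm:planes}.

\section{Initial forms and varieties}\label{sec:forms}

\subsection{Taylor components and Hasse derivatives}

Write $\FF[x]=\FF[x_1,\dots,x_d]$, and let $\FF[x]_{\le n}$ be the subspace of polynomials of degree at most $n$. For $g\in\FF[x]$, $p\in\FF^d$ and $j\in\ZZ$, let $[g]_{p,j}$ be the homogeneous component of degree $j$ of $g(p+x)$. It is zero for $j<0$. The \emph{order} $\ord_pg$ is the least $j$ with $[g]_{p,j}\ne0$, and that component is the \emph{initial form} of $g$ at $p$. We set $\ord_p0=\infty$.

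For a linear subspace $U\subseteq\FF^d$, the restriction $f|_U$ is the formal polynomial obtained by substituting a linear parametrization of $U$ into $f$. For a space $G$ of polynomials, put $G|_U=\{f|_U:f\in G\}$.

The \emph{Hasse derivatives} $\Hasse^\omega$, for $\omega\in\ZZ_{\ge0}^d$, are the linear operators defined by
\[
g(x+y)=\sum_\omega(\Hasse^\omega g)(x)\,y^\omega.
\]
By this definition, $\Hasse^\omega$ commutes with translations and sends forms of degree $j$ to forms of degree $j-\abs{\omega}$, where $\abs{\omega}=\sum_i\omega_i$. Hence
\begin{equation}\label{eq:hasse}
\Hasse^\omega\bigl([g]_{p,j}\bigr)=[\Hasse^\omega g]_{p,j-\abs{\omega}}
\qquad\text{and}\qquad
\ord_p\Hasse^\omega g\ge\ord_pg-\abs{\omega}.
\end{equation}

\subsection{Two standard facts}

Let $V$ be a variety of dimension $k$ in $\FF^d$, with prime ideal $I(V)\subset\FF[x]$. Let $R_{V,\le n}$ be the image of $\FF[x]_{\le n}$ in $\FF[x]/I(V)$. The first fact is the description of the degree by the Hilbert polynomial (see \cite[Section 1.9]{Eis95}):
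\begin{equation}\label{eq:hilbert}
\dim R_{V,\le n}=(\deg V+o(1))\frac{n^k}{k!}\qquad\text{as }n\to\infty.
\end{equation}

For $p\in V$, the tangent space $T_pV\subseteq\FF^d$ is the common kernel of the linear forms $[h]_{p,1}$ with $h\in I(V)$. The point $p$ is \emph{regular} if $\dim T_pV=k$. Let $\fm$ be the maximal ideal of the local ring of $V$ at $p$. The second fact is that, at a regular point, the graded ring $\bigoplus_{j\ge0}\fm^j/\fm^{j+1}$ is the polynomial ring over $\FF$ on any basis of $\fm/\fm^2$ \cite[Theorem 11.22]{AM69}. We use it in the following form, which is obvious when $V$ is a flat.

\begin{lemma}\label{lem:cone}
Let $p$ be a regular point of $V$. If $h\in I(V)$ and $\ord_ph\ge j\ge0$, then $[h]_{p,j}|_{T_pV}=0$.
\end{lemma}

\begin{proof}
Choose coordinates with $p=0$ and $T_pV=\{x_{k+1}=\cdots=x_d=0\}$. Each $x_i$ with $i>k$ is the linear part of an element of $I(V)$, so it lies in $\fm^2$, and $x_1,\dots,x_k$ is a basis of $\fm/\fm^2$. In the local ring we therefore have
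\[
0=h\equiv[h]_{p,j}(x_1,\dots,x_k,0,\dots,0)\pmod{\fm^{j+1}}.
\]
By the second fact, the form on the right is the zero polynomial.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Handicaps and spaces of initial forms}

Fix a nonempty finite set $\cJ\subseteq\FF^d$ and a positive integer $n$. For $v\in\ZZ^\cJ$, let
\[
\TT(v)=\{g\in\FF[x]_{\le n}:\ord_qg\ge v_q\text{ for all }q\in\cJ\}.
\]
A coordinate $v_q\le0$ imposes no condition. A \emph{handicap} is a vector $\alpha\in\ZZ_{\ge0}^\cJ$. For an integer $t\ge0$, write $\alpha-t$ for the vector $(\alpha_q-t)_{q\in\cJ}$. Given $\alpha$ and $p\in\cJ$, define
\[
G_{p,t}=\bigl\{[g]_{p,\alpha_p-t}:g\in\TT(\alpha-t)\bigr\}
\qquad\text{and}\qquad
G_p=\bigoplus_{t\ge0}G_{p,t}\subseteq\FF[x].
\]
The space $G_{p,t}$ consists of forms of degree $\alpha_p-t$, and is zero for $t>\alpha_p$. So the sum is finite and direct, and it remains direct after restriction to any linear subspace.

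The next two lemmas hold for every handicap.

\subsection{Summing along a variety}

\begin{lemma}\label{lem:sum}
Let $V$ be a variety, and let $\cP$ be the set of its regular points that lie in $\cJ$. Then
\[
\sum_{p\in\cP}\dim G_p|_{T_pV}\le\dim R_{V,\le n+\abs{\cJ}}.
\]
\end{lemma}

\begin{proof}
For each $p\in\cP$, let $f_p$ be a product of $\abs{\cJ}-1$ polynomials of degree one such that $f_p(p)=1$ and $f_p$ vanishes on $\cJ\setminus\{p\}$. For each $t\ge0$, choose a subspace $E_{p,t}\subseteq\TT(\alpha-t)$ that is mapped isomorphically onto $G_{p,t}|_{T_pV}$ by $g\mapsto[g]_{p,\alpha_p-t}|_{T_pV}$. It suffices to show that the linear map
\[
\bigoplus_{p\in\cP,\ t\ge0}E_{p,t}\longrightarrow R_{V,\le n+\abs{\cJ}},
\qquad
(g_{p,t})\longmapsto h=\sum_{p,t}f_p\,g_{p,t},
\]
is injective.

Given a nonzero tuple, choose $(p,t)$ with $g_{p,t}\ne0$ and $t$ as large as possible, and put $j=\alpha_p-t\ge0$. Any other nonzero term $f_q\,g_{q,u}$ of $h$ has either $u<t$, or $u=t$ and $q\ne p$. In both cases
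\[
\ord_p(f_q\,g_{q,u})\ge\ord_pf_q+\alpha_p-u>j.
\]
Thus $\ord_ph\ge j$ and $[h]_{p,j}=[g_{p,t}]_{p,j}$. This form has nonzero restriction to $T_pV$ by the choice of $E_{p,t}$. By Lemma~\ref{lem:cone}, $h\notin I(V)$.
\end{proof}

\subsection{Multiplying at a joint}

\begin{lemma}\label{lem:product}
If $p\in\cJ$ and $\FF^d=U_1\oplus\cdots\oplus U_s$, then
\[
\dim G_p\le\prod_{i=1}^s\dim G_p|_{U_i}.
\]
\end{lemma}

\begin{proof}
The definition of $G_p$ does not depend on the choice of linear coordinates. So we may assume that the variables split into blocks $x=(y_1,\dots,y_s)$, with $U_i$ given by setting all blocks except $y_i$ to zero. By \eqref{eq:hasse}, $\Hasse^\omega$ maps $\TT(\alpha-t)$ into $\TT(\alpha-t-\abs{\omega})$, and hence maps $G_{p,t}$ into $G_{p,t+\abs{\omega}}$. Therefore $G_p$ is closed under Hasse derivatives.

Order the monomials lexicographically. By Gaussian elimination, the dimension of a finite-dimensional space of polynomials equals the number of distinct leading monomials of its nonzero elements. Let $f\in G_p$ have leading monomial $y_1^{\gamma_1}\cdots y_s^{\gamma_s}$. Fix $i$, and let $\omega$ be $(\gamma_1,\dots,\gamma_s)$ with the block $\gamma_i$ replaced by zero. Then $(\Hasse^\omega f)|_{U_i}\in G_p|_{U_i}$ is the polynomial in $y_i$ that occurs in $f$ as the coefficient of $\prod_{l\ne i}y_l^{\gamma_l}$. Its leading monomial is $y_i^{\gamma_i}$. So every leading monomial of $G_p$ is a product of $s$ leading monomials, one from each $G_p|_{U_i}$.
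\end{proof}

\subsection{Choosing the handicap}

\begin{lemma}\label{lem:handicap}
Let $(c_p)_{p\in\cJ}$ be nonnegative integers with $\sum_pc_p\le\binom{n+d}{d}$. Then some handicap satisfies $\dim G_p\ge c_p$ for all $p\in\cJ$.
\end{lemma}

\begin{proof}
Put $D=\binom{n+d}{d}=\dim\FF[x]_{\le n}$. Taking codimensions in $\FF[x]_{\le n}$, define
\[
\Phi(\alpha)=\sum_{t\ge0}\codim\TT(\alpha-t)-\sum_{p\in\cJ}c_p\alpha_p
\qquad\text{for }\alpha\in\ZZ_{\ge0}^\cJ.
\]
Let $a=\max_p\alpha_p$. In the first sum, the terms with $t\ge a$ are zero. The terms with $t<a-n$ equal $D$, because a nonzero polynomial of degree at most $n$ has order at most $n$ at every point. Hence
\[
\Phi(\alpha)\ge D(a-n)-Da=-Dn.
\]
Being integer-valued and bounded below, $\Phi$ attains its minimum at some $\alpha$.

Let $e_p\in\ZZ^\cJ$ be the unit vector at $p$. On $\TT(\alpha-t)$, the map $g\mapsto[g]_{p,\alpha_p-t}$ has image $G_{p,t}$ and kernel $\TT(\alpha+e_p-t)$. Therefore
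\[
0\le\Phi(\alpha+e_p)-\Phi(\alpha)=\sum_{t\ge0}\dim G_{p,t}-c_p=\dim G_p-c_p.\qedhere
\]
\end{proof}

\subsection{Counting joints}

\begin{proof}[Proof of \cref{thm:main}]
Let $\cJ$ be any nonempty finite set of points with $M(p)>0$. (If there are no such points, there is nothing to prove.) Put
\[
\mu(p)=\max\Bigl\{\prod_{i=1}^rm_i^{m_i},\ M(p)\prod_{i=1}^rm_i!\Bigr\}
\qquad\text{and}\qquad
S=\sum_{p\in\cJ}\mu(p)^{1/(s-1)}.
\]
Since $\cJ$ is arbitrary, both (a) and (b) follow once we show that
\begin{equation}\label{eq:goal}
S^{s-1}\le d!\prod_{i=1}^r\paren{\frac{\deg\cV_i}{k_i!}}^{m_i}.
\end{equation}

For each $n$, choose a handicap by Lemma~\ref{lem:handicap} with
\[
c_p=\left\lfloor\frac{\mu(p)^{1/(s-1)}}{S}\binom{n+d}{d}\right\rfloor.
\]
Set $b_{p,V}=\dim G_p|_{T_pV}$ if $p$ is a regular point of $V$, and $b_{p,V}=0$ otherwise. Let $B_i(p)=\sum_{V\in\cV_i}b_{p,V}$. As $n\to\infty$ with $\cJ$ fixed, Lemma~\ref{lem:sum} and \eqref{eq:hilbert} give
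\begin{equation}\label{eq:budget}
\sum_{p\in\cJ}B_i(p)\le(\deg\cV_i+o(1))\frac{n^{k_i}}{k_i!}.
\end{equation}

By Lemma~\ref{lem:product}, each of the $M(p)$ tuples $(\cS_1,\dots,\cS_r)$ forming a joint at $p$ satisfies
\[
\prod_{i=1}^r\prod_{V\in\cS_i}b_{p,V}\ge\dim G_p\ge c_p.
\]
Each of these $M(p)$ products occurs $\prod_im_i!$ times in the expansion of $\prod_iB_i(p)^{m_i}$. Also, for any one such tuple, the AM--GM inequality gives $B_i(p)^{m_i}\ge m_i^{m_i}\prod_{V\in\cS_i}b_{p,V}$. These two observations show that
\[
\mu(p)\,c_p\le\prod_{i=1}^rB_i(p)^{m_i}.
\]
Take $s$-th roots, sum over $p$, and apply H\"older's inequality with exponents $s/m_i$:
\[
\sum_{p\in\cJ}\bigl(\mu(p)\,c_p\bigr)^{1/s}
\le\sum_{p\in\cJ}\prod_{i=1}^rB_i(p)^{m_i/s}
\le\prod_{i=1}^r\Bigl(\sum_{p\in\cJ}B_i(p)\Bigr)^{m_i/s}.
\]
Now divide by $n^{d/s}$ and let $n\to\infty$. The left side tends to
\[
\sum_{p\in\cJ}\frac{\mu(p)^{1/(s-1)}}{(d!\,S)^{1/s}}=\paren{\frac{S^{s-1}}{d!}}^{1/s}.
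\]
By \eqref{eq:budget} and $\sum_im_ik_i=d$, the right side is at most $\prod_i(\deg\cV_i/k_i!)^{m_i/s}+o(1)$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
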